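# Miraculous cancellations from a scaling symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of Bonahon's theorem on miraculous cancellations for quantum $\mathrm{SL}_2$. If $a,d$ are the diagonal entries of a quantum matrix and $q^{2n}=1$, the Chebyshev recurrence shows that $T_n(qa+q^{-1}d)=q^nT_n(a+d)$. Applied at each position of a cyclic product, this symmetry forces all the cancellations. The proof uses no representation theory, skein theory or localization, and does not even need the $q$-binomial theorem.

## 1. Introduction

Define the Chebyshev polynomials by
$$T_0(z)=2,\qquad T_1(z)=z,\qquad T_{m+1}(z)+T_{m-1}(z)=z\,T_m(z).$$
For $n\ge1$, the recurrence shows that $T_n$ is monic of degree $n$ and contains only powers $z^r$ with $r\equiv n \pmod 2$.

Algebras are associative and unital over $\mathbb C$. For a matrix $M$, write $\operatorname{Tr}M$ for the sum of its diagonal entries, and $M^{(n)}$ for the matrix obtained by raising each entry to the $n$-th power.

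**Theorem** (Bonahon [B, Theorem 1]). *Let $n,k\ge 1$, and let $q\in\mathbb C$ be such that $q^2$ is a primitive $n$-th root of unity. Let $A_1,\dots,A_k$ be matrices over an algebra $\mathcal A$, each of the form*
$$\begin{pmatrix}a_i&b_i\\0&a_i^{-1}\end{pmatrix}\quad\text{or}\quad\begin{pmatrix}a_i&0\\b_i&a_i^{-1}\end{pmatrix},\qquad b_ia_i=q\,a_ib_i .$$
*Suppose that $a_i,b_i$ commute with $a_j,b_j$ whenever $i\ne j$. Then*
$$T_n(\operatorname{Tr}A_1A_2\cdots A_k)=\operatorname{Tr}A_1^{(n)}A_2^{(n)}\cdots A_k^{(n)}. \tag{1}$$

### Previous proofs

Cancellations of this kind were discovered by Bonahon and Wong [BW]. Bonahon's proof of (1) transfers the Clebsch–Gordan decomposition from $\mathrm U_q(\mathfrak{sl}_2)$ to the dual Hopf algebra $\mathcal O_q(\mathrm{SL}_2)$. It then compares two sums of products of $q$-binomial coefficients term by term.

Later work isolated the identity
$$T_n(a+d)=a^n+d^n \tag{2}$$
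for the diagonal generators of $\mathcal O_q(\mathrm{SL}_2)$. Korinman and Quesney [KQ] proved it for roots of unity of odd order, and Bloomquist and Lê [BL] for all orders. In [KQ, Appendix A.2], the coproduct is applied to (2) to obtain (1), at odd order, for quantum matrices that need not be triangular.

Higher rank versions of (2) are due to Higgins [H] and to Kim, Lê and Wang [KLW]. Lê [L] and Higgins and Tambe [HT] gave skein-theoretic constructions of the related Chebyshev–Frobenius homomorphism.

The shortest complete proof of (1) that I know how to assemble from this literature starts from the fact that $A_1\cdots A_k$ is a quantum matrix. It then has four steps.

**(a)** Prove by induction the formula of Lê and Paprocki [LP, Proposition 3.1]. In terms of symmetric quantum integers and binomial coefficients, it says that if $KE=q^2EK$, then
$$T_n(K+K^{-1}+E)=K^n+K^{-n}+E^n+\sum_{r=1}^{n-1}\sum_{j=0}^{n-r}\frac{[n]}{[r]}{n-j-1\brack r-1}{r+j-1\brack r-1}q^{r(n-2j-r)}E^rK^{n-2j-r}.$$
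The double sum vanishes at our root of unity.

**(b)** Use the $q$-binomial theorem to prove the Frobenius identity $(X+Y)^n=X^n+Y^n$ for $YX=q^2XY$.

**(c)** Pass to a larger algebra in which $a$ is invertible. Deduce (2) from (a) and (b), taking $K=a^{-1}$ and $E=d-a^{-1}$.

**(d)** Use (b) again to show that $(A_1\cdots A_k)^{(n)}=A_1^{(n)}\cdots A_k^{(n)}$.

### What is new

The contribution of this note is the proof. It replaces all of (a)–(d) by the scaling identity of Lemma 2 and a comparison of exponents. Lemma 2 requires only a check of two initial values in a linear recurrence. The coefficients that cancel are never computed, and neither (2) nor the Frobenius identity is used.

The argument treats all $n$ and both signs $q^n=\pm1$ together. It also covers the known extension to non-triangular quantum matrices, so (2) comes out as the case $k=1$.

Some of the ideas have precedents. Lemma 1 is standard, and its proof by an invariant bilinear form follows Dubois-Violette and Launer [DL]. Lemma 2 is an algebraic counterpart of Lê's computation in the annulus [L, Proposition 2.2], with our $u_m$ in the role of an arc winding $m$ times. Combining an invariance property of $T_n$ with degree bounds is also the strategy of the skein-theoretic arguments in [L] and [KQ]. Here the invariance is a rescaling of central variables, so its consequences can be read off directly. No result of these papers is used below.

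## 2. The proof

### Quantum matrices

Call $M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ a *quantum matrix* if its entries satisfy the usual relations of $\mathcal O_q(\mathrm{SL}_2)$:
$$ba=qab,\quad ca=qac,\quad db=qbd,\quad dc=qcd,\quad bc=cb,\quad ad-q^{-1}bc=1=da-qbc.$$
The matrices $A_i$ of the theorem are quantum matrices, since $b_ia_i=qa_ib_i$ implies $a_i^{-1}b_i=qb_ia_i^{-1}$. So is every matrix $\operatorname{diag}(s,s^{-1})$. Eliminating $bc$ shows that the diagonal entries of a quantum matrix satisfy
$$q\,(ad-1)=q^{-1}(da-1). \tag{3}$$

**Lemma 1.** *If $M,N$ are quantum matrices and the entries of $M$ commute with those of $N$, then $MN$ is a quantum matrix.*

*Proof.* Put $J=\left(\begin{smallmatrix}0&q\\-1&0\end{smallmatrix}\right)$. Then
$$MJM^{\mathsf T}=\begin{pmatrix}qab-ba&qad-bc\\qcb-da&qcd-dc\end{pmatrix},$$
and $M^{\mathsf T}JM$ is the same matrix with $b$ and $c$ exchanged. So the defining relations say exactly that $MJM^{\mathsf T}=J=M^{\mathsf T}JM$. These equations pass to $MN$, because the commutation hypothesis gives $(MN)^{\mathsf T}=N^{\mathsf T}M^{\mathsf T}$. ∎

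### The scaling symmetry

**Lemma 2.** *If elements $a,d$ of an algebra satisfy (3), and $q^{2n}=1$, then*
$$T_n(qa+q^{-1}d)=q^n\,T_n(a+d).$$

*Proof.* Define a two-sided sequence $(u_m)_{m\in\mathbb Z}$ by $u_0=1$, $u_1=a$ and
$$u_{m+1}+u_{m-1}=u_m\,(a+d). \tag{4}$$
Thus $u_{-1}=d$ and $u_2=a^2+ad-1$. We claim that, for all $m\in\mathbb Z$,
$$q\,u_{m+1}+q^{-1}u_{m-1}=(qa+q^{-1}d)\,u_m. \tag{5}$$
Shifts, sums and left multiples of solutions of (4) are again solutions. Hence both sides of (5), as sequences in $m$, satisfy (4), and it suffices to check two consecutive values of $m$. For $m=0$, both sides equal $qa+q^{-1}d$. For $m=1$, the claim reads
$$q(a^2+ad-1)+q^{-1}=qa^2+q^{-1}da,$$
which is (3).

By (4), the sequence $u_m+u_{-m}$ satisfies the Chebyshev recurrence with $z=a+d$. By (5), the sequence $q^mu_m+q^{-m}u_{-m}$ satisfies it with $z=qa+q^{-1}d$. In both cases the values at $m=0,1$ are $2,z$. Therefore
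$$T_n(a+d)=u_n+u_{-n},\qquad T_n(qa+q^{-1}d)=q^nu_n+q^{-n}u_{-n}. \tag{6}$$
Since $q^{-n}=q^n$, the lemma follows. ∎

### Proof of the theorem

We use only that the $A_i$ are quantum matrices and that the entries of $A_i$ commute with those of $A_j$ for $i\neq j$.

Work in the Laurent polynomial algebra $\mathcal A[s_1^{\pm1},\dots,s_k^{\pm1}]$, where the $s_i$ are central variables. Write $s^e=s_1^{e_1}\cdots s_k^{e_k}$ for $e\in\mathbb Z^k$. Put $B_i=\operatorname{diag}(s_i,s_i^{-1})\,A_i$, and label rows and columns by $+1,-1$, in that order. Then
$$t:=\operatorname{Tr}B_1\cdots B_k=\sum_{\varepsilon\in\{\pm1\}^k}w_\varepsilon\,s^\varepsilon,\qquad w_\varepsilon=(A_1)_{\varepsilon_1\varepsilon_2}(A_2)_{\varepsilon_2\varepsilon_3}\cdots(A_k)_{\varepsilon_k\varepsilon_1}.$$
The $k$ factors of each $w_\varepsilon$ commute with one another.

*Step 1: each $s_i$ occurs in $T_n(t)$ only with exponent $\pm n$.*

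Fix $i$ and write $t=a+d$, where $a$ collects the terms with $\varepsilon_i=1$ and $d$ those with $\varepsilon_i=-1$. Permuting the factors of $w_\varepsilon$ cyclically shows that $a,d$ are the diagonal entries of $B_i\cdots B_kB_1\cdots B_{i-1}$. This is a quantum matrix by Lemma 1, so $a,d$ satisfy (3).

The algebra automorphism $s_i\mapsto qs_i$ sends $t$ to $qa+q^{-1}d$. By Lemma 2, it multiplies $T_n(t)$ by $q^n$. Thus every monomial $s^e$ with nonzero coefficient in $T_n(t)$ satisfies $q^{e_i}=q^n$.

On the other hand, the degree and parity of $T_n$ give $e_i=n-2j$ for some integer $0\le j\le n$. Hence $q^{2j}=1$. As $q^2$ has order $n$, we get $j=0$ or $j=n$, that is, $e_i=\pm n$.

*Step 2: the remaining coefficients.*

By Step 1, only the monomials $s^{n\varepsilon}$ with $\varepsilon\in\{\pm1\}^k$ can occur in $T_n(t)$. A sum of at most $n$ vectors from $\{\pm1\}^k$ equals $n\varepsilon$ only if it consists of $n$ copies of $\varepsilon$. So $s^{n\varepsilon}$ arises only from the leading term $t^n$, by choosing $w_\varepsilon s^\varepsilon$ in each of its $n$ factors. Therefore
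$$T_n(t)=\sum_\varepsilon w_\varepsilon^{\,n}\,s^{n\varepsilon}.$$

Now set every $s_i=1$. Since the factors of $w_\varepsilon$ commute, we obtain
$$T_n(\operatorname{Tr}A_1\cdots A_k)=\sum_\varepsilon\big((A_1)_{\varepsilon_1\varepsilon_2}\big)^n\cdots\big((A_k)_{\varepsilon_k\varepsilon_1}\big)^n=\operatorname{Tr}A_1^{(n)}\cdots A_k^{(n)}.\qquad ∎$$

## 3. Two remarks

**Other ground rings.** The proof applies unchanged to any ring $\mathcal A$ with a central element $q$ such that $q^{2n}=1$ and $1-q^{2j}$ is not a zero divisor for $0<j<n$. The last condition is used only when comparing coefficients in Step 1.

**The source of the cancellations.** Formula (6) holds for every $q\ne0$. Fix $i$, take $a,d$ as in Step 1, and let $e_i=n-2j$. Let $p_e$ and $r_e$ be the coefficients of $s^e$ in $T_n(t)$ and in $u_{-n}$, respectively. Eliminating $u_n$ from (6) gives
$$(1-q^{-2j})\,p_e=(1-q^{-2n})\,r_e .$$
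So for generic $q$, each coefficient with $0<j<n$ comes with the factor $(1-q^{-2n})/(1-q^{-2j})$. The miraculous cancellations are the vanishing of this factor when $q^2$ has order $n$.

## References

[B] F. Bonahon, *Miraculous cancellations for quantum $\mathrm{SL}_2$*, Ann. Fac. Sci. Toulouse Math. 28 (2019); arXiv:1708.07617.

[BL] W. Bloomquist and T. T. Q. Lê, *The Chebyshev–Frobenius homomorphism for stated skein modules of 3-manifolds*, Math. Z. 301 (2022); arXiv:2011.02130.

[BW] F. Bonahon and H. Wong, *Representations of the Kauffman bracket skein algebra I: invariants and miraculous cancellations*, Invent. Math. 204 (2016); arXiv:1206.1638.

[DL] M. Dubois-Violette and G. Launer, *The quantum group of a non-degenerate bilinear form*, Phys. Lett. B 245 (1990).

[H] V. Higgins, *Miraculous cancellations and the quantum Frobenius for $SL_3$ skein modules*, arXiv:2409.00351.

[HT] V. Higgins and I. Tambe, *Steinberg skein identities at roots of unity*, arXiv:2509.05502.

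[KLW] H. K. Kim, T. T. Q. Lê and Z. Wang, *Frobenius homomorphisms for stated $\mathrm{SL}_n$-skein modules*, arXiv:2504.08657.

[KQ] J. Korinman and A. Quesney, *Classical shadows of stated skein representations at roots of unity*, arXiv:1905.03441.

[L] T. T. Q. Lê, *On Kauffman bracket skein modules at roots of unity*, Algebr. Geom. Topol. 15 (2015); arXiv:1312.3705.

[LP] T. T. Q. Lê and J. Paprocki, *On Kauffman bracket skein modules of marked 3-manifolds and the Chebyshev–Frobenius homomorphism*, Algebr. Geom. Topol. 19 (2019); arXiv:1804.09303.
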